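\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}

\title{A polynomial test function for the slow relaxation\\
of two rotors with a Langevin thermostat}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-1.2cm}

\begin{abstract}
Cuneo and Poquet proved that a pair of rotors, with a Langevin heat bath acting
on the first, cannot approach equilibrium faster than $\exp(-ct^{1/2})$. We give
a shorter proof, which rests on one explicit polynomial of degree four in the
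momenta and needs neither cutoffs nor a partition of phase space. It gives the
lower bound at all times, and not only along a sequence.
\end{abstract}

\section{Introduction and main result}

A chain of particles that is damped only at its ends may store energy for a long
time, because a particle that moves very fast exerts almost no net force on its
neighbors. Hairer and Mattingly \cite{HM} showed that this rules out exponential
relaxation for some strongly pinned oscillators. For chains of three and four
rotors with non-degenerate interactions, the distance to the steady state was
bounded from above by a multiple of $\exp(-ct^{1/2})$ in \cite{CEP,CE}. Cuneo and
Poquet \cite{CP} then obtained a lower bound of the same form for two rotors.

The argument of \cite{CP} is the only proof of this lower bound that we know of.
It expands the momentum $p_2$ of the undamped rotor in inverse powers of the
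relative velocity $p_2-p_1$. As this expansion is singular, phase space is divided
into four regions, and two exponentials with suitably matched rates are joined by
a cutoff. A nonlinear Gronwall argument then controls the expectation of the
resulting function. Here we work with $p_2^4$ instead of $p_2$. The
counter-terms become polynomials, and one inequality, valid everywhere, takes the
place of these steps.

Two ideas are borrowed. The comparison between the tails of the law at time $t$
and those of the invariant measure comes from Hairer \cite[\S3.3]{H}, and is also
the starting point of \cite{CP}. The removal of oscillating forces by
counter-terms follows \cite{HM,CEP}; in \cite{HM} they are added to a power of the
energy. We also mention that Lyapunov functions polynomial in the momenta are used
in \cite{DLS} to prove energy decay for rotors without noise, and that general
criteria for lower bounds at all times are given in \cite{BM}. No result from
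these papers is needed below.

Let us describe the system. A state is a point
$x=(q_1,q_2,p_1,p_2)$ of $\Omega=\mathbb T^2\times\mathbb R^2$, where
$\mathbb T=\mathbb R/2\pi\mathbb Z$. We are given a temperature $T>0$, a friction
constant $\gamma>0$ and an arbitrary smooth potential $W:\mathbb T\to\mathbb R$,
with derivative $w=W'$. Functions on $\mathbb T$ are always evaluated at
$q_2-q_1$. The process $(x_t)_{t\ge0}$ solves
\begin{equation}\label{eq:sde}
\dd q_i=p_i\,\dd t\quad(i=1,2),\qquad
\dd p_1=(w-\gamma p_1)\,\dd t+\sqrt{2\gamma T}\,\dd B_t,\qquad
\dd p_2=-w\,\dd t,
\end{equation}
where $B$ is a standard Brownian motion. The coefficients are Lipschitz, so
solutions exist for all times. We write $\mathbb P_x$ and $\mathbb E_x$ for
probability and expectation when $x_0=x$, and $P^t(x,\cdot)$ for the law of $x_t$.
The generator is
\[
L=p_1\partial_{q_1}+p_2\partial_{q_2}+w\,(\partial_{p_1}-\partial_{p_2})
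-\gamma p_1\partial_{p_1}+\gamma T\partial_{p_1}^2 .
\]
The equilibrium state is the Gibbs probability measure $\pi$, whose density is
proportional to $e^{-H/T}$ with $H=\frac12(p_1^2+p_2^2)+W$. All we use about $\pi$
is that it makes $p_2$ a centered Gaussian variable of variance $T$. Finally,
$\|\mu-\nu\|_{\TV}=\sup_E|\mu(E)-\nu(E)|$, the supremum being over Borel sets.

The following statement contains \cite[Theorem~1.1]{CP}, which asserts the same
inequality along a sequence of times $t_n\to\infty$ depending on $x$.

\begin{theorem}\label{thm:main}
One can find $c_*>0$ and $h_*:\Omega\to(0,\infty)$ such that
\[
\|P^t(x,\cdot)-\pi\|_{\TV}\ \ge\ h_*(x)\,e^{-c_*\sqrt t}
\qquad\text{for all } x\in\Omega \text{ and all } t\ge0 .
\]
\end{theorem}

\begin{proof}
Proposition~\ref{prop:U} below provides a constant $A>0$ and a smooth function
$U:\Omega\to(0,\infty)$ with compact sublevel sets such that
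\begin{equation}\label{eq:U}
2\sqrt U\ge p_2^2
\qquad\text{and}\qquad
LU+\frac{4\gamma}{\sqrt U}\,(\partial_{p_1}U)^2\le A .
\end{equation}
Given $x$ and $t$, we evaluate both measures on the set
\[
E=\{U\ge r^2\},\qquad\text{where}\quad r=T+2\sqrt{U(x)+At}.
\]
\begin{itemize}
\item Let $\lambda=4/(Tr)$. On the compact set $\{U\le r^2\}$, which contains $x$,
we have $\lambda T\le4/\sqrt U$, so that \eqref{eq:U} gives
\[
Le^{\lambda U}
=\lambda\big(LU+\lambda\gamma T(\partial_{p_1}U)^2\big)e^{\lambda U}
\le\lambda A\,e^{\lambda U}.
\]
Let $\tau$ be the hitting time of $E$. It\^o's formula for
$e^{\lambda(U(x_s)-As)}$, up to time $t\wedge\tau$, yields
\[
e^{\lambda U(x)}
\ge\mathbb E_x\,e^{\lambda(U(x_{t\wedge\tau})-A(t\wedge\tau))}
\ge e^{\lambda(r^2-At)}\,\mathbb P_x(\tau\le t).
\]
As $U(x)+At\le r^2/4$, it follows that
$P^t(x,E)\le\mathbb P_x(\tau\le t)\le e^{-3\lambda r^2/4}=e^{-3r/T}$.

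\item By \eqref{eq:U}, the set $E$ contains $\{p_2^2\ge2r\}$. Since
$(\sqrt{2r}+u)^2\le4r+2u^2$,
\[
\pi(E)\ge
\frac{\int_0^\infty e^{-(\sqrt{2r}+u)^2/(2T)}\,\dd u}
     {\int_0^\infty e^{-u^2/(2T)}\,\dd u}
\ge e^{-2r/T}\,
\frac{\int_0^\infty e^{-u^2/T}\,\dd u}{\int_0^\infty e^{-u^2/(2T)}\,\dd u}
=\frac{e^{-2r/T}}{\sqrt2}.
\]
\end{itemize}
Subtracting the two estimates and using $r\ge T$, we get
\[
\|P^t(x,\cdot)-\pi\|_{\TV}
\ge\Big(\frac1{\sqrt2}-\frac1e\Big)e^{-2r/T}
\ge\frac13\exp\Big(-2-\frac4T\sqrt{U(x)}-\frac4T\sqrt{At}\Big).
\]
This is the claim, with $c_*=4\sqrt A/T$ and
$h_*(x)=\frac13\exp\big(-2-4\sqrt{U(x)}/T\big)$.
\end{proof}

\section{Construction of the test function}

The fourth power is suggested by the effective dynamics found in \cite{CEP}. Once
oscillations are averaged out, a large momentum $p_2$ has a drift of order
$p_2^{-3}$, so $p_2^4$ should have a drift of order one. We therefore look for a
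counter-term that removes all dependence on $p_2$ from $Lp_2^4=-4p_2^3w$.

Adding a constant to $W$ changes neither \eqref{eq:sde} nor $\pi$. We may thus
assume that $W$ has mean zero, so that $W=V'$ for some smooth
$V:\mathbb T\to\mathbb R$. The functions $V$, $W$ and $w$ are bounded. Let
\begin{equation}\label{eq:G}
G=(p_1^2+p_1p_2+p_2^2)\,W+\tfrac12W^2+\gamma p_1V .
\end{equation}
From now on, $C$ stands for positive constants that do not depend on the point of
$\Omega$.

\begin{lemma}\label{lem:G}
On all of $\Omega$, we have $L(p_2^4+4G)\le C(1+|p_1|^3)$.
\end{lemma}

\begin{proof}
The operator $p_1\partial_{q_1}+p_2\partial_{q_2}$ sends $f(q_2-q_1)$ to
$(p_2-p_1)f'(q_2-q_1)$. Hence
\begin{align*}
L\big((p_1^2+p_1p_2+p_2^2)W\big)
 &=(p_2^3-p_1^3)w-(p_2-p_1)wW-\gamma p_1(2p_1+p_2)W+2\gamma TW,\\
L\big(\tfrac12W^2\big)&=(p_2-p_1)wW,\\
L(\gamma p_1V)&=\gamma p_1(p_2-p_1)W+\gamma(w-\gamma p_1)V .
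\end{align*}
When these three lines are added to $L(\frac14p_2^4)=-p_2^3w$, every term
containing $p_2$ cancels, leaving
\[
\tfrac14L(p_2^4+4G)=-p_1^3w+\gamma(2T-3p_1^2)W+\gamma(w-\gamma p_1)V .\qedhere
\]
\end{proof}

We absorb this cubic error by adding a multiple of $p_1^4$, on which the friction
acts directly. The multiple has to be small: with a coefficient $\delta^2$, the
friction will contribute a term of order $-\delta^2p_1^4$ to the second inequality
in \eqref{eq:U}, and the noise one of order $\delta^3p_1^4$. We fix
$\delta=1/100$ and set
\begin{equation}\label{eq:defU}
U=K+\delta^2p_1^4+p_2^4+4G .
\end{equation}

\begin{proposition}\label{prop:U}
If the constant $K$ is large enough, then $U$ is positive, has compact sublevel
sets, and satisfies \eqref{eq:U} for some $A>0$.
\end{proposition}

\begin{proof}
Since $|G|\le C(1+p_1^2+p_2^2)$, we can choose $K$ so that
$U\ge\frac34(1+\delta^2p_1^4+p_2^4)$. By the Cauchy--Schwarz inequality,
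\begin{equation}\label{eq:coercive}
2\sqrt U\ge1+\delta p_1^2+p_2^2 .
\end{equation}
This proves everything except the second inequality in \eqref{eq:U}.

Lemma~\ref{lem:G} and the identity
$Lp_1^4=-4\gamma p_1^4+4p_1^3w+12\gamma Tp_1^2$ show that
\[
LU\le-4\gamma\delta^2p_1^4+C(1+|p_1|^3).
\]
Next, $\partial_{p_1}U=4\delta^2p_1^3+4(2p_1+p_2)W+4\gamma V$. Using
$(a+b)^2\le2a^2+2b^2$ and then \eqref{eq:coercive}, we find
\[
(\partial_{p_1}U)^2\le32\delta^4p_1^6+C(1+p_1^2+p_2^2)
\le(64\delta^3p_1^4+C)\sqrt U .
\]
Together, these bounds give
\[
LU+\frac{4\gamma}{\sqrt U}\,(\partial_{p_1}U)^2
\le-4\gamma\delta^2(1-64\delta)\,p_1^4+C(1+|p_1|^3),
\]
and the right-hand side is bounded from above because $64\delta<1$.
\end{proof}

\begin{remark}
The closing remark of \cite{CP} names two obstacles to treating longer chains:
different singular denominators have to be combined, and the steady state is not
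explicit when the temperatures differ. For three rotors, the first obstacle is
absent from our approach. Let rotor $2$ interact with rotors $b=1,3$ through
potentials $W_b(q_2-q_b)$ of mean zero, and let both outer rotors have baths with
parameters $\gamma,T$. Define $G_b$ by \eqref{eq:G}, with $p_b,W_b$ in place of
$p_1,W$. Compared with two copies of the computation in Lemma~\ref{lem:G}, the
only new terms in $L(G_1+G_3)$ are
\[
-(p_1+2p_2)W_1w_3-(p_3+2p_2)W_3w_1 ,
\]
and adding $L(2W_1W_3)=2(p_2-p_3)W_1w_3+2(p_2-p_1)W_3w_1$ removes $p_2$ from them.
The estimates in Proposition~\ref{prop:U}, made for each $b$, then show that
\[
U=K+\delta^2(p_1^4+p_3^4)+p_2^4+4(G_1+G_3+2W_1W_3)
\]
satisfies \eqref{eq:U} with $(\partial_{p_1}U)^2+(\partial_{p_3}U)^2$ in place of
$(\partial_{p_1}U)^2$. So Theorem~\ref{thm:main} holds for this chain, with the
same proof. We make no claim about unequal temperatures or about four rotors.
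\end{remark}

\end{document}
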